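\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tm}{\mathfrak{t}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Sscr}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Tame necklaces and the rigidity of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Bocklandt--Le Bruyn realized quiver varieties as coadjoint
orbits of necklace Lie algebras. We prove a converse for the Lie algebra of
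tame symplectic automorphisms of the free algebra on $2g$ generators,
$g\geq 8$. Every non-trivial action of this Lie algebra on a variety gives
rise to a family of finite dimensional representations of the free algebra.
It follows that the primitive actions are, up to generically finite covers,
exactly the quiver varieties, and that the actions without proper quotients
are birationally their symmetric powers. No symplectic structure on the
variety is assumed.
\end{abstract}

\maketitle

\section{Introduction.}

The Calogero phase space $Calo_n$ consists of the pairs of $n\times n$
matrices whose commutator differs from the identity by a matrix of rank one,
up to conjugation \cite{Wilson}. Yu.~Berest and G.~Wilson \cite{BW} showed
that the automorphism group of the first Weyl algebra acts transitively on
it, and asked whether it is a coadjoint orbit. V.~Ginzburg \cite{Ginzburg},
and R.~Bocklandt and L.~Le Bruyn \cite{BL}, proved that $Calo_n$ and many
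other quiver varieties are coadjoint orbits of necklace Lie algebras. These
Lie algebras come from the noncommutative symplectic geometry of
M.~Kontsevich \cite{Kontsevich}. Transitive actions of automorphism groups
were later found on instanton spaces of rank two \cite{BP} and on varieties
attached to cyclic quivers \cite{CEET}.

All these results start from a space of representations and find its
symmetries. We go in the opposite direction. Suppose that the symmetries of a
noncommutative symplectic space act on an arbitrary variety. Must the points
of that variety be related to representations at all?

Let $Q$ be the quiver with one vertex and $g$ loops. The path algebra of its
double and the moment element are
\[
A=\C\langle x_1,\dots,x_g,y_1,\dots,y_g\rangle,\qquad m=\sum_i[x_i,y_i].
\]
The \emph{tame group} $G$ is generated by $Sp_{2g}(\C)$ and the automorphisms
\[
x_i\mapsto x_i,\qquad y_i\mapsto y_i+\frac{\partial f}{\partial x_i},
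\]
where $f$ is a necklace in $x_1,\dots,x_g$; compare \cite{BP}. For $g=1$ this
is the group used by Berest and Wilson. The Hamiltonians of these flows
generate a subalgebra $\tm$ of the necklace Lie algebra $\N_Q$.

Write $iss_n\,A$ for the variety of semisimple $n$-dimensional
representations of $A$. A conjugacy class $\Oscr\subset\mathfrak{sl}_n$
determines the \emph{quiver variety}
\[
M(\Oscr)=\{\,\rho\in iss_n\,A \mid \rho \text{ is simple and }
\rho(m)\in\Oscr\,\},
\]
which is the simple part of the reduction studied in \cite{Ginzburg}. For
$\Oscr=\{0\}$ it parametrizes the simple modules of the preprojective algebra.
If $\Oscr$ is the class of $1-ne$, with $e$ an idempotent of rank one, it is
the variety $iss_{(1,n)}\,\Pi_\lambda$ of \cite{BL} for $Q$ with one framing
arrow, and for $g=1$ it is $Calo_n$.

\begin{definition}
A \emph{$\tm$-variety} is an irreducible complex variety $X$ together with a
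Lie algebra morphism $\tm\to\Der\C(X)$. It is \emph{minimal} if the action is
non-zero and there is no $\tm$-stable field strictly between $\C$ and
$\C(X)$. It is \emph{primitive} if $\dim X>0$ and the stabilizer of a general
point is a maximal subalgebra of $\tm$ of codimension $\dim X$.
\end{definition}

\begin{theorem}\label{main}
Let $g\geq 8$.
\begin{enumerate}
\item Every $M(\Oscr)$ contains an open $G$-orbit $X(\Oscr)$, which the trace
identifies with a coadjoint orbit in $\tm^*$.
\item Every $\tm$-variety $X$ with non-zero action has a non-constant
equivariant rational map to some $iss_n\,A$. If the invariant rational
functions on $X$ are constant, then $X$ has a dominant equivariant rational
map to a symmetric power $S^kX(\Oscr)$, $k\geq1$.
\item Up to equivariant birational isomorphism, the minimal $\tm$-varieties
are exactly the $S^kX(\Oscr)$, and these are pairwise distinct.
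\item A $\tm$-variety is primitive if and only if it has a dominant,
generically finite, equivariant rational map to some $X(\Oscr)$.
\end{enumerate}
\end{theorem}

In particular, every primitive action preserves a rational symplectic form,
and near a general point it is a coadjoint orbit. The quiver varieties can
thus be recovered from the abstract Lie algebra $\tm$.

The model for such a statement is the theorem of Shanks and Pursell \cite{SP},
which recovers a manifold from its vector fields. The closest result we know
is that of Petukhov and Sierra \cite{PS} on finite dimensional coadjoint
orbits and subalgebras of finite codimension of the Witt and Virasoro
algebras. Those results concern vector fields on a commutative space. Here
there is no underlying space of points, and matrices of all sizes have to be
constructed from the Lie algebra action.

We stress the limits of the theorem. It deals with one vertex and at least
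eight loops, and it concerns $\tm$, which is smaller than $\N_Q$. It applies
to every non-zero action of $\N_Q$ (corollary~\ref{full}), but we prove
equivariance of the resulting map only for $\tm$.

Section 2 contains the proof of (1). In section 3 we show that $\tm$ is
generated by necklaces of length at most three. In section 4 we attach to an
action a finite set of representations of each subalgebra of $A$ generated by
a small isotropic space of arrows. In section 5 we glue these to
representations of $A$, and in section 6 we deduce the classification.

\section{Tame necklaces.}

Let $V$ be the span of the $x_i$ and $y_i$, with the symplectic form for which
they are a symplectic basis, $\langle x_i,y_j\rangle=\delta_{ij}$. Thus
$A=T(V)$ and $\N_Q=A/[A,A]$. We write $|u|$ for the class of $u\in A$. A
necklace $f=|v_1\cdots v_n|$ with $v_p\in V$ defines a derivation of $A$ by
\[
\theta_f(v)=\sum_p\langle v_p,v\rangle\,v_{p+1}\cdots v_nv_1\cdots v_{p-1}
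\qquad(v\in V).
\]
We recall from \cite{BL,Ginzburg,Kontsevich} that
\[
[f,|u|]=|\theta_f(u)|,\qquad \theta_{[f,h]}=[\theta_f,\theta_h],\qquad
\theta_f(m)=0.
\]

\begin{definition}
A necklace is \emph{isotropic} if its letters span an isotropic subspace of
$V$. The \emph{tame Lie algebra} $\tm\subset\N_Q$ is generated by the
isotropic necklaces.
\end{definition}

For isotropic $f$ the derivation $\theta_f$ is locally nilpotent, and the
automorphisms $\exp(t\theta_f)$ generate $G$. The algebra $\tm$ is $G$-stable.
It contains $\mathfrak{sp}(V)$, which is spanned by the squares $|v^2|$.
Schedler's cobracket \cite{Schedler} is a non-zero cocycle on $\N_Q$ that
kills isotropic necklaces, so $\tm\neq\N_Q$. On representations, $f$ acts by
the vector field $\rho\mapsto\rho\theta_f$.

Let $K\supset\C$ be a field. For a subspace $W\subset V$ put
$K\langle W\rangle=K\otimes T(W)$. In the next two lemmas
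$B=\prod_jM_{n_j}(K)$, and $\tr:B\to K$ is the sum of the matrix traces.

\begin{lemma}\label{inner}
Let $\rho:K\langle W\rangle\to B$ be a surjective algebra map and
$\xi:K\langle W\rangle\to B$ a $K$-linear derivation along $\rho$. If
$\tr\xi=0$, then $\xi$ is inner.
\end{lemma}

\begin{proof}
The space $\xi(\ker\rho)$ is an ideal of $B$ on which the trace vanishes, so
it is zero. Hence $\xi$ comes from a derivation of $B$.
\end{proof}

Put $P_0=\C x_1+\C x_2$ and $P_1=\C x_3+\C x_4$. Note that
$P_0^\perp+P_1^\perp=V$ and that both summands contain $P_0+P_1$. We call
$\rho:A\to B$ \emph{wide} if each of $\rho(P_0)$ and $\rho(P_1)$ generates $B$
over $K$. For a conjugacy class $\Oscr$ of $n\times n$ matrices put
\[
d(\Oscr)=(2g-2)n^2+2+\dim\Oscr .
\]
The moment map $\mu(\rho)=\rho(m)$ is a submersion to $\mathfrak{sl}_n$ at
simple representations. Hence $M(\Oscr)$ is smooth of dimension $d(\Oscr)$,
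and it is symplectic by Hamiltonian reduction.

\begin{lemma}\label{tangent}
Let $\rho=(\rho_j):A\to B$ be wide, and let $\Oscr_j$ be the class of
$\rho_j(m)$. The vectors $\rho\theta_f\in\Hom(V,B)$, with $f$ isotropic, span
$\ker d\mu_\rho$ over $K$. Modulo inner derivations they span a space of
dimension $\sum_jd(\Oscr_j)$.
\end{lemma}

\begin{proof}
Give $\Hom(V,B)$ the symplectic form
$\sum_i\tr(\xi(x_i)\eta(y_i)-\xi(y_i)\eta(x_i))$. Up to sign, $\rho\theta_f$
is the Hamiltonian vector of $\tr\rho(f)$, and $\ker d\mu_\rho$ is the
orthogonal of the inner derivations. So we must show that a vector $\xi$
orthogonal to all these $\rho\theta_f$ is inner.

Extend $\xi$ to a derivation. Its trace vanishes on $K\langle W\rangle$ for
every isotropic $W$. By lemma~\ref{inner} it is inner on $P_0+\C v$ for each
$v\in P_0^\perp$. The inner derivation is determined by its values on $P_0$,
so $\xi$ is inner on $P_0^\perp$. The same holds on $P_1^\perp$, and the two
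inner derivations agree on $P_0$. Thus $\xi$ is inner.

The $j$-th factor contributes $2gn_j^2-(n_j^2-1)$ to the dimension of
$\ker d\mu_\rho$. It contributes $n_j^2-\dim\Oscr_j-1$ to the dimension of the
space of inner derivations in this kernel. The difference is $d(\Oscr_j)$.
\end{proof}

\begin{proposition}\label{orbit}
The wide points of $M(\Oscr)$ form a non-empty set contained in a single
$G$-orbit $X(\Oscr)$. This orbit is open and irreducible, and
$\rho\mapsto\tr\rho$ maps it bijectively to a coadjoint orbit in $\tm^*$.
\end{proposition}

\begin{proof}
If $X_1,X_2$ generate $M_n(\C)$, then
$(Y_1,Y_2)\mapsto[X_1,Y_1]+[X_2,Y_2]$ maps onto $\mathfrak{sl}_n$. So the wide
representations with $\rho(m)\in\Oscr$ form an affine bundle over a non-empty
open subset of $\Oscr\times M_n(\C)^{2g-2}$, and this is irreducible. By
lemma~\ref{tangent}, a suitable product of flows $\exp(t\theta_f)$ applied to
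a wide point is a submersion to $M(\Oscr)$ at the origin. Hence the orbit of
every wide point is open, and these orbits coincide. The orbit is connected
and smooth, so it is irreducible.

The trace map is $G$-equivariant. Suppose that $\rho,\rho'\in X(\Oscr)$ have
the same image. We may assume that $\rho$ is wide. Their restrictions to an
isotropic space containing $P_0$ or $P_1$ have the same character, so they
are simple and isomorphic. Conjugate $\rho'$ so that it equals $\rho$ on
$P_0$. By Schur's lemma they then agree on $P_0^\perp$, in particular on
$P_1$, and therefore on $P_1^\perp$.
\end{proof}

\section{A generation result.}

From now on $g\geq8$. The following is an infinitesimal symplectic analogue of
Derksen's theorem on tame polynomial automorphisms, see
\cite[\S5.2]{Essen}, and \cite{KYE} for free algebras. Morita, Sakasai and
Suzuki \cite{MSS} determined generators of $\N_Q$ in a range of lengths
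bounded in terms of $g$. We need all lengths for a fixed $g$.

\begin{theorem}\label{generation}
The Lie algebra $\tm$ is generated by the necklaces $|x_1|$, $|x_1x_2|$ and
$|x_1x_2x_3|$, taken over all symplectic bases of $V$.
\end{theorem}

\begin{proof}
Let $\mathfrak e$ be the subalgebra they generate. It is $Sp(V)$-stable. It
contains all isotropic necklaces of length at most three, because linearly
independent tuples are Zariski dense and $|1|=[|x_1|,|y_1|]$.

Let $L$ be Lagrangian and $n\geq4$. Assume that $\mathfrak e$ contains the
necklaces in $L$ of length less than $n$, but not all those of length $n$.
Choose a non-zero linear function $\varphi$ on the span of the latter which
vanishes on the elements of $\mathfrak e$. We view it as a cyclically
invariant function on words.

Take any basis of $L$, whose elements we call letters, and complete it to a
symplectic basis. If $a$ is a letter with dual vector $a^*$, and $f,h$ are
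necklaces in $L$, then
$[h,[f,|a^*a^*|]]=2|\partial_ah\,\partial_af|$. Here $\partial_a$ is the
cyclic derivative. Consequently
\begin{equation}\label{vanish}
\varphi(\partial_af\,\partial_ah)=0
\quad\text{if $f,h$ have lengths $\geq3$ with sum $n+2$.}
\end{equation}
The multihomogeneous components of $\varphi$ also vanish on $\mathfrak e$.

\smallskip\noindent\emph{Step 1: a differential equation.}
Let $\xi=\sum_cc\otimes\xi_c\in L\otimes M_n(\C)$, where $c$ runs over the
letters. Write $\xi_w$ for the product of matrices along a word $w$, and put
\[
\Phi(\xi)=\sum_w\varphi(w)\tr\xi_w ,
\]
the sum being over words of length $n$. This polynomial does not depend on the
basis. It is non-zero, since $n\times n$ matrices satisfy no pure trace
identity of degree $n$ \cite{Procesi}. Define
\[
\Delta_{ac}=\sum_{i,j}(\xi_a)_{ij}\frac{\partial}{\partial(\xi_c)_{ij}},
\qquad
C_k=\sum_{u,v}\varphi(uv)\tr(\xi_u\xi_a)\tr(\xi_v\xi_a),
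\]
where $u$ and $v$ have lengths $k$ and $n-k$. Multiply \eqref{vanish} by
$\tr\xi_f\tr\xi_h$ and sum over all words $f,h$ of lengths $k+1$ and $n-k+1$.
This gives $C_k=0$ for $2\leq k\leq n-2$. Moreover
\[
nC_1=nC_{n-1}=\sum_c\tr(\xi_c\xi_a)\,\Delta_{ac}\Phi .
\]
For matrices $Z,Z'$ let $\Phi''(Z,Z')$ be the coefficient of
$\epsilon\epsilon'$ in $\Phi((1+\epsilon Z+\epsilon'Z')\xi)$. It equals
$n\sum\varphi(uv)\tr(Z\xi_uZ'\xi_v)$, summed over non-empty words $u,v$.
Substitute $Z=\xi_aE_{pq}$ and $Z'=\xi_aE_{qp}$, where the $E_{pq}$ are the
matrix units, and sum over $p,q$. The result is $n(C_1+\dots+C_{n-1})$, so
\begin{equation}\label{pde}
\sum_{i,j,p,q}(\xi_a)_{ip}(\xi_a)_{jq}\,\Phi''(E_{iq},E_{jp})
=2\sum_c\tr(\xi_c\xi_a)\,\Delta_{ac}\Phi .
\end{equation}

\smallskip\noindent\emph{Step 2: its leading term.}
Grade polynomials by their total degree in the first rows of the $\xi_c$. Let
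$\ell$ be this row degree of $\Phi$, let $\Psi$ be the component of $\Phi$ of
row degree $\ell$, and put $s_c=(\xi_c)_{11}$.

Since $\Phi(Z\xi)=\Phi(\xi Z)$, all left translates of $\Phi$ have row degree
at most $\ell$. So the term indexed by $i,j,p,q$ in \eqref{pde} has row degree
at most $\ell+\delta_{i1}+\delta_{j1}$. On the other hand, the operator
$\Phi\mapsto\Phi''(E_{iq},E_{jp})$ is homogeneous of row degree
$\delta_{p1}+\delta_{q1}-\delta_{i1}-\delta_{j1}$. So the same term has row
degree at most $\ell+\delta_{p1}+\delta_{q1}$. Hence only $i=j=p=q=1$
contributes in row degree $\ell+2$. After cancelling one factor $s_a$ we get
\begin{equation}\label{top}
\ell(\ell-1)\,s_a\Psi=2\sum_cs_c\,\Delta_{ac}\Psi .
\end{equation}

Pick a point at which both $\Psi$ and the vector $\sum s_cc\in L$ are
non-zero, and choose the basis so that this vector is a letter $x$. Then
$\Psi$ is non-zero on the subspace $\Sigma$ given by $s_c=0$ for all
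$c\neq x$. Replace $\varphi$ by a multihomogeneous component for which this is
still true. This does not change $\ell$. Let $n_c$ be its degree in the letter
$c$.

Restrict \eqref{top} to $\Sigma$. For $a=x$ it gives $2n_x=\ell(\ell-1)$. For
$a\neq x$ it gives $\Delta_{ax}\Psi=0$ on $\Sigma$. On $\Sigma$ the operator
$\Delta_{ax}$ treats $s_x$ as a constant. It is the polarization operator
from the other $n^2-1$ entries of $\xi_x$ to the corresponding entries of
$\xi_a$. By $\mathfrak{sl}_2$-theory it is injective on polynomials whose
degree in the first set exceeds their degree in the second. As $\Psi$ has
degree at most $\ell$ in $s_x$, we obtain $n_a\geq n_x-\ell$.

Also $n_a\geq1$. Otherwise \eqref{vanish}, with $f=|ua|$ and $h=|va|$ for
words $u,v$ not containing $a$, would give $\varphi=0$. There are at least
seven letters other than $x$, so
\[
n\geq\tfrac12\ell(\ell-1)+7\max\{1,\tfrac12\ell(\ell-3)\}>\ell^2 .
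\]
For $\ell\leq3$ the last inequality is immediate, and for $\ell\geq4$ it reads
$4\ell^2-11\ell>\ell^2$.

\smallskip\noindent\emph{Step 3: $n\leq\ell^2$.}
By \cite{Procesi}, the map
\[
\tau\otimes\psi\longmapsto
\sum_w\psi(w)\tr(\tau\circ(\xi_{w_1}\otimes\dots\otimes\xi_{w_n}))
\]
is injective on the coinvariants $(\C S_n\otimes(L^*)^{\otimes n})_{S_n}$,
where $S_n$ acts on $\C S_n$ by conjugation. The polynomial $\Phi$ is the
image of $\sigma\otimes\varphi$ for an $n$-cycle $\sigma$. For a partition
$\nu$ of $n$, let $e_\nu\in\C S_n$ be the central idempotent. By Schur--Weyl
duality, the image $\Phi_\nu$ of $e_\nu\sigma\otimes\varphi$ is the component
of $\Phi$ of type $\nu$ for left multiplication by $GL_n$. If
$\Phi_\nu\neq0$, the span of the left translates of $\Phi$ contains a vector
of row degree $\nu_1$, whence $\nu_1\leq\ell$.

The automorphism $\tau\mapsto\operatorname{sgn}(\tau)\tau$ of $\C S_n$
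commutes with conjugation. It sends $e_\nu\sigma$ to $\pm e_{\nu'}\sigma$,
where $\nu'$ is the transposed partition. So $\Phi_\nu\neq0$ implies
$\Phi_{\nu'}\neq0$, and then $n\leq\nu_1\nu'_1\leq\ell^2$. This contradicts
step 2.
\end{proof}

\section{Isotropic subalgebras.}

Let $F\supset\C$ be a field and $f\mapsto D_f$ a Lie algebra morphism
$\tm\to\Der_\C F$. The \emph{rank} of the action is the dimension $r$ of the
$F$-span $E$ of the $D_f$. The action extends uniquely to an algebraic closure
of $F$, with the same rank. In this section and the next, $F$ is algebraically
closed and $0<r<\infty$. We call an isotropic subspace $W\subset V$
\emph{small} if $2\leq\dim W<g$.

Each $f\in\tm$ defines a ring derivation
$\delta_f=D_f\otimes1+1\otimes\theta_f$ of $F\otimes A$, and
$f\mapsto\delta_f$ is a Lie algebra morphism. Let $W\subset V$ be any subspace
such that $\theta_f$ preserves $T(W)$, and let
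$\rho:F\langle W\rangle\to M_n(F)$ be simple. We say that $\rho$ is
\emph{$f$-equivariant} if the following equivalent conditions hold.
\begin{enumerate}
\item[(a)] $\delta_f$ preserves $\ker\rho$.
\item[(b)] There is a matrix $c$ such that
$\rho(\theta_fv)=D_f\rho(v)+[c,\rho(v)]$ for all $v\in W$.
\item[(c)] $D_f\tr\rho(u)=\tr\rho(\theta_fu)$ for all $u\in T(W)$.
\end{enumerate}
Indeed, under (a), $\delta_f$ induces a derivation of $M_n(F)$. It differs from
the entrywise action of $D_f$ by an $F$-linear derivation, which is inner.
Condition (b) extends from $W$ to $T(W)$ by the Leibniz rule, and so implies
(a) and (c). Finally (c) implies (b) by lemma~\ref{inner}. We call $\rho$
\emph{equivariant} if this holds for all $f\in\tm$ such that $\theta_f$
preserves $T(W)$.

For small $W$ define
\[
\chi:F\langle W\rangle\to E,\qquad\chi(a\otimes u)=aD_{|u|}.
\]
This map is $F$-linear and kills commutators. Let $I_W$ be the largest ideal
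in its kernel, and put $H_W=F\langle W\rangle/I_W$. This is the syntactic
algebra of $\chi$ in the sense of \cite{Reutenauer}. Let $\Sscr(W)$ be the set
of isomorphism classes of simple $H_W$-modules.

\begin{lemma}\label{finite}
The algebra $H_W$ is non-zero and finite dimensional over $F$. Its simple
modules are equivariant.
\end{lemma}

\begin{proof}
Choose $x,y\in W^\perp$ with $\langle x,y\rangle=1$. Then
$[|xu|,|yv|]=|uv|$ for $u,v\in T(W)$. Consider the pairs $(\partial,\nabla)$
where $\partial\in E$ and $\nabla:E\to E$ is additive with
$\nabla(ae)=\partial(a)e+a\nabla e$. They form an $F$-space of dimension at
most $r+r^2$. Map $F\langle W\rangle$ to it $F$-linearly by
$u\mapsto(D_{|xu|},\ad D_{|xu|})$ for $u\in T(W)$. Applying the second
component to $D_{|yv|}$ shows that the kernel lies in $I_W$. So $H_W$ is
finite dimensional.

If $H_W=0$, the kernel of the action contains $W$. Being an ideal, it then
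contains $V$, and also
$|x_1\cdots x_k|=-[|y_{k+1}|,|x_1\cdots x_{k+1}|]$ for $k\leq3$, in every
symplectic basis. By theorem~\ref{generation} this contradicts $r>0$.

If $\theta_f$ preserves $T(W)$, then $\chi(\delta_fu)=[D_f,\chi(u)]$. Hence
$\delta_f$ preserves $\ker\chi$ and $I_W$. In characteristic zero a derivation
preserves the minimal primes of a ring \cite[\S3.3]{Dixmier}. In $H_W$ these
are the maximal ideals.
\end{proof}

\begin{lemma}\label{realize}
If $W$ is small, every derivation of $T(W)$ is the restriction of $\theta_f$
for some $f\in\tm$.
\end{lemma}

\begin{proof}
We may assume that $W$ has basis $x_1,\dots,x_k$ with $k<g$. For a word $u$ in
these letters and $i\leq k$, the necklaces $|y_gu|$ and $|y_ix_g|$ are
isotropic. The commutator of their derivations sends $x_i$ to $u$ and kills
the other basis vectors of $W$.
\end{proof}

\begin{lemma}\label{generic}
Let $W$ be small, and let $\rho_1,\dots,\rho_s$ be pairwise non-isomorphic
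equivariant simple representations of $F\langle W\rangle$. Their restrictions
to any plane $P\subset W$ are simple and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
View $\rho=(\rho_j)$ as an $F$-point of the complex vector space
$R=\Hom(W,\prod M_{n_j}(\C))$. Let $\mathfrak q\subset\C[R]$ be the ideal of
polynomials vanishing on all conjugates $\rho'$ of $\rho$ under
$\prod GL_{n_j}(F)$. For $h\in\mathfrak q$, the differential $dh_{\rho'}$
kills inner derivations. It also kills $D_f\rho'$, because
$D_f(h(\rho'))=0$. By (b) it kills $\rho'\theta_f$ whenever $\theta_f$
preserves $T(W)$.

These vectors span $F\otimes R$, by lemma~\ref{realize} and the surjectivity
of $\rho'$. So $\mathfrak q$ is a proper ideal stable under all partial
derivatives, and $\mathfrak q=0$. The condition that $P$ generates
$\prod M_{n_j}$ defines a non-empty open subset of $R$, stable under
conjugation. Therefore $\rho$ satisfies it.
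\end{proof}

\begin{proposition}\label{restrict}
If $W'\subset W$ are small, restriction is a bijection
$\Sscr(W)\to\Sscr(W')$.
\end{proposition}

\begin{proof}
Let $H=H_W$, let $J$ be its radical, and let $H'\subset H$ be the image of
$F\langle W'\rangle$. By lemma~\ref{generic}, $H'$ maps onto $H/J$. So
restriction identifies the simple modules of $H$ with those of $H'$. As
$H_{W'}$ is a quotient of $H'$, it remains to show that every
$\rho\in\Sscr(W)$ restricts to an $H_{W'}$-module.

Suppose that $\rho$ does not. Lift the identity of the corresponding factor of
$H/J$ to an idempotent $e\in H'$. Its image in $H_{W'}$ kills all simple
modules, so this image is zero and $\chi(H'eH')=0$.

Take $k\geq0$ maximal with $S=eJ^ke\neq0$. For $u\in S$, $a\in J$ and $b\in H$
we have $\chi(bau)=\chi(ebau)=0$. Since $\ker\chi$ contains no non-zero ideal
of $H$, it follows that $JS=0$. Likewise $SJ=0$. As $e$ is central modulo $J$,
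the space $S$ is therefore an ideal of $H$.

Extend a basis of $W'$ to one of $W$, let $x\in W'$ be a basis vector, and let
$u\in S$. By lemma~\ref{realize}, some $F$-linear combination $\delta$ of the
$\delta_f$ acts on $H$, sends $x$ to $u$, and kills the other basis vectors.
It preserves $\ker\chi$, and $\delta H'\subset H'+S$. From
\[
\delta e=e(\delta e)(1-e)+(1-e)(\delta e)e
\]
and $S=eSe$ we get $\delta e\in H'eH'$. Now $\chi(ex)=0$ gives
\[
0=\chi(\delta(ex))=\chi((\delta e)x)+\chi(eu)=\chi(u).
\]
Thus $\chi$ vanishes on the non-zero ideal $S$, a contradiction.
\end{proof}

\section{Gluing representations.}

We now assemble the $\Sscr(W)$. Call a linear map $\sigma:W\to M_n(F)$ on a
small subspace \emph{admissible} if it defines an element of $\Sscr(W)$. By
proposition~\ref{restrict} and Schur's lemma, an admissible map restricts to
an admissible map on each smaller small subspace. It also has exactly one
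admissible extension to each larger small subspace.

Let $P$ be an isotropic plane and $\sigma$ an admissible map on $P$. For
$v\in P^\perp$, let $\sigma^\sharp(v)$ be the value at $v$ of the admissible
extension of $\sigma$ to $P+\C v$.

\begin{lemma}\label{linear}
The map $\sigma^\sharp:P^\perp\to M_n(F)$ is linear.
\end{lemma}

\begin{proof}
It is clearly homogeneous. Put
$b(v,w)=\sigma^\sharp(v+w)-\sigma^\sharp(v)-\sigma^\sharp(w)$. If $v\perp w$,
then $P+\C v+\C w$ is small and $b(v,w)=0$. In general, choose $v',w'$
orthogonal to $P$, $v$ and $w$, with
$\langle v',w'\rangle=-\langle v,w\rangle$. Then $v+v'\perp w+w'$ and
$v+w\perp v'+w'$. Expanding $\sigma^\sharp(v+w+v'+w')$ in these two ways gives
$b(v,w)+b(v',w')=0$. The same argument with $-v',-w'$ gives
$b(v,w)-b(v',w')=0$.
\end{proof}

\begin{proposition}\label{glue}
Every admissible map on $P_0$ extends to a linear map $\rho:V\to M_n(F)$ which
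is admissible on all small subspaces.
\end{proposition}

\begin{proof}
Let $\sigma_0$ be the given map and $\sigma_1$ the restriction of
$\sigma_0^\sharp$ to $P_1$. For $v\in(P_0+P_1)^\perp$, both $\sigma_0^\sharp$
and $\sigma_1^\sharp$ restrict on $P_0+P_1+\C v$ to the admissible extension
of $\sigma_1$. So they glue to a linear map $\rho$ on
$P_0^\perp+P_1^\perp=V$.

Call an isotropic plane $P$ \emph{good} if $\rho|_P$ is admissible and
$\rho=(\rho|_P)^\sharp$ on $P^\perp$. Then $\rho$ is admissible on every small
subspace containing $P$. The planes $P_0$ and $P_1$ are good, and we must show
that all isotropic planes are.

Suppose that an isotropic plane $P$ is orthogonal to two good planes $P'$ and
$P''$, and that the sum $P+P'+P''$ is direct. Then $\rho$ is admissible on
$P+P'+\C v$ for all $v\in(P+P')^\perp$. Hence $\rho|_P$ is admissible and
$\rho=(\rho|_P)^\sharp$ on $(P+P')^\perp$. The same holds on $(P+P'')^\perp$.
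These two spaces span $P^\perp$, so $P$ is good by lemma~\ref{linear}.

Now let $P$ be any isotropic plane. As $\dim(P+P_0+P_1)\leq6$ and $g\geq8$,
there is a four-dimensional symplectic subspace orthogonal to $P+P_0+P_1$.
Write it as a sum of two isotropic planes $P'$ and $P''$. The preceding
paragraph, applied with $P_0$ and $P_1$, shows that $P'$ and $P''$ are good.
A second application shows that $P$ is good.
\end{proof}

\begin{definition}
The \emph{spectrum} $\Sscr(F)$ of the action is the set of isomorphism classes
of wide equivariant representations $A\to M_n(F)$, for all $n\geq1$.
\end{definition}

\begin{theorem}\label{spectrum}
The spectrum is non-empty and finite. If $\rho_1,\dots,\rho_s$ are its
elements and $\Oscr_j$ is the class of $\rho_j(m)$, then the tuple $(\rho_j)$
is wide and
\[
\sum_jd(\Oscr_j)\leq r .
\]
\end{theorem}

\begin{proof}
By lemma~\ref{finite} there is an admissible map on $P_0$. Extend it to $\rho$
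by proposition~\ref{glue}. This is a wide representation of $A$. By condition
(a), the $f\in\tm$ for which $\rho$ is $f$-equivariant form a subalgebra. By
theorem~\ref{generation} it suffices to treat $f=|x_1\cdots x_k|$ with
$k\leq3$, in an arbitrary symplectic basis.

Let $P=\C x_4+\C x_5$ and let $v\in P^\perp$ be a basis vector. If $v=y_i$
with $i\leq k$, let $W$ be spanned by $P$, $v$ and the $x_j$ with $j\leq k$,
$j\neq i$. Otherwise let $W=P+\C v$. In both cases $W$ is small and $\theta_f$
preserves $T(W)$. By lemma~\ref{finite}, condition (b) holds on $W$. Its
matrix $c$ is determined up to a scalar by the restriction to $P$, so (b)
holds on $P^\perp$ with a single matrix. Likewise it holds on
$(\C x_6+\C x_7)^\perp$. Both spaces contain $P$ and together they span $V$.
Hence $\rho$ is equivariant.

Next suppose that $\rho,\rho'\in\Sscr(F)$ have isomorphic restrictions to
$P_0$. We may take these restrictions to be equal. By lemma~\ref{generic},
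their restrictions to $P_0+\C v$ are isomorphic for each $v\in P_0^\perp$, and
therefore equal. So $\rho=\rho'$ on $P_0^\perp\supset P_1$, and by the same
argument on $P_1^\perp$. The roles of $P_0$ and $P_1$ can be exchanged.
It follows that every finite tuple $(\rho_j)$ of distinct elements of
$\Sscr(F)$ is wide.

For such a tuple, the $F$-linear map $\partial\mapsto(\partial\rho_j)$ on $E$
sends $D_f$ to $(\rho_j\theta_f)$ modulo inner derivations.
Lemma~\ref{tangent} now gives $\sum d(\Oscr_j)\leq r$, which also bounds the
number of elements.
\end{proof}

\section{Homogeneous spaces.}

Part (1) of theorem~\ref{main} is proposition~\ref{orbit}. For the other
parts, let $X$ be a $\tm$-variety with non-zero action, $K=\C(X)$, and $F$ an
algebraic closure of $K$. The rank is at most $\dim X$. The Galois group of
$F$ over $K$ commutes with the $D_f$, so it permutes $\Sscr(F)$.

\begin{proof}[Proof of theorem~\ref{main}(2)]
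Let $\rho_1,\dots,\rho_k$ be a Galois orbit in $\Sscr(F)$, consisting of
representations of dimension $n$. The character $\sum\tr\rho_j$ has values in
$K$. As traces generate the coordinate ring of $iss_{kn}\,A$ \cite{Procesi},
it defines a rational map from $X$ to this variety. The map is equivariant by
(c). It is non-constant because $D_{|x_1|}\sum\tr\rho_j(y_1)=kn$.

Assume that $K^\tm=\C$. Then $F^\tm=\C$, since the minimal polynomial of an
invariant has invariant coefficients. The traces of the powers of $\rho_j(m)$
are invariant. So $\rho_j(m)$ has complex eigenvalues and lies in a complex
conjugacy class $\Oscr$, which is the same for all $j$.

Thus $(\rho_j)$ is an $F$-point of $X(\Oscr)^k$. By lemma~\ref{tangent}, its
derivatives along the $D_f$ span the tangent space. So it lies on no proper
closed subvariety defined over $\C$. We obtain an equivariant embedding
$\C(X(\Oscr)^k)\subset F$, under which the symmetric functions lie in $K$.
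\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(3)]
If $X$ is minimal, then $K^\tm=\C$. The subfield $\C(S^kX(\Oscr))$ found above
must then be all of $K$.

Conversely, let $X=S^kX(\Oscr)$. A general $k$-tuple of points of $X(\Oscr)$
is wide, so $K^\tm=\C$ by lemma~\ref{tangent}. The generic point gives $k$
elements of $\Sscr(F)$, which form one Galois orbit. By the inequality of
theorem~\ref{spectrum} there are no others. In particular, the action
determines $k$ and $\Oscr$.

Let $K_0\neq\C$ be a $\tm$-stable intermediate field, and $F_0\subset F$ its
algebraic closure. The action on $F_0$ is non-zero and has finite rank. So
$\Sscr(F_0)$ is a non-empty subset of $\Sscr(F)$, stable under the Galois
group of $F$ over $K$. It therefore consists of all $k$ representations. The
Galois group of $F_0$ over $K_0$ permutes them, so all their symmetric
functions lie in $K_0$. Hence $K_0=K$.
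\end{proof}

For the last part we use the realization theorem \cite{GS,Blattner}. If
$\mathfrak k\subset\tm$ is a subalgebra of finite codimension $c$, then
$R_{\mathfrak k}=\Hom_{U(\mathfrak k)}(U(\tm),\C)$ is a power series ring in
$c$ variables, on which $\tm$ acts transitively by derivations. It is the
completed local ring of any transitive action at a point with stabilizer
$\mathfrak k$.

\begin{proof}[Proof of theorem~\ref{main}(4)]
Let $X$ be primitive. Then $K^\tm=\C$. By the proof of (2), an element of
$\Sscr(F)$ gives a dominant equivariant map from a generically finite cover of
$X$ to some $X(\Oscr)$. The stabilizer of a general point is contained in the
stabilizer of its image, so the two are equal. Thus $\dim X=d(\Oscr)$. By
theorem~\ref{spectrum} the spectrum has only one element, and the map descends
to $X$.

For the converse it suffices to show that the stabilizer $\mathfrak k$ of a
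point of $X(\Oscr)$ is maximal. Let
$\mathfrak k\subset\mathfrak k'\subsetneq\tm$ be a subalgebra. Then
$R_{\mathfrak k'}\subset R_{\mathfrak k}$. Let $F'\subset F$ be algebraic
closures of their fraction fields. The action on $F$ has rank $d(\Oscr)$, so
the generic point of $X(\Oscr)$ is the only element of $\Sscr(F)$. By
theorem~\ref{spectrum} it also lies in $\Sscr(F')$, and the rank of $F'$ is at
least $d(\Oscr)$. This rank is the codimension of $\mathfrak k'$, whence
$\mathfrak k'=\mathfrak k$.
\end{proof}

\begin{example}
The map in (2) may have fibres of positive dimension, as for the tangent
bundle of $X(\Oscr)$. For $n=1$ we have $X(\Oscr)=\C^{2g}$, while
$d(\Oscr)\geq8g-6$ for $n\geq2$. So no non-zero action exists in dimension
less than $2g$, and no primitive action has dimension strictly between $2g$
and $8g-6$.
\end{example}

\begin{example}
The group $G$ acts on the Weyl algebra $A_g(\C)$, which is a quotient of $A$.
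The flow of $f=|x_1x_2x_3|-|x_2x_1x_3|$ acts trivially there. Suppose that
$D_f=0$ on a $\tm$-variety, and let $\rho$ lie in its spectrum. Then
$\rho\theta_f$ is inner and vanishes on $P_0$, so it is zero. As
$\theta_f(y_3)=[x_1,x_2]$, the representation $\rho$ is one-dimensional. The
only minimal actions of this kind are therefore the symmetric powers of
$\C^{2g}$. In this sense the Berest--Wilson action on $Calo_n$ has analogues
in large rank for the free algebra, but none for the Weyl algebra.
\end{example}

Finally we return to the whole necklace Lie algebra.

\begin{corollary}\label{full}
Let $\N_Q$ act non-trivially on an irreducible variety $X$, for instance on a
coadjoint orbit of finite positive dimension. Then $X$ has a non-constant
$\tm$-equivariant rational map to some $iss_n\,A$.
\end{corollary}

\begin{proof}
We must show that $\tm$ acts non-trivially. The kernel of the action is an
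ideal, so it suffices to show that $\ad|y_1|$ is surjective on $\N_Q$. Up to
sign it is induced by the derivation $\partial:x_1\mapsto1$. Let $\eta$ be the
derivation $x_1\mapsto x_1^2$; both kill the other generators. In
$x_1$-degree $d$ we have $\partial\eta=2d+\eta\partial$. By induction,
$\partial\eta$ has positive eigenvalues on each multihomogeneous component
with $d\geq1$. For $d=0$ we have $|u|=\partial|x_1u|$.
\end{proof}

\begin{question}
Is the map constructed in this way always equivariant for all of $\N_Q$?
\end{question}

\end{document}
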